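\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\IQ{\mathbb Q}
\newcommand\IZ{\mathbb Z}
\newcommand\IR{\mathbb R}
\newcommand\IC{\mathbb C}
\newcommand\p{\mathfrak p}
\newcommand\LX{\mathfrak L}
\newcommand\Ex{\mathbf E}
\newcommand\Prob{\mathbf P}
\newcommand\va{{\mathbf a}}
\newcommand\vb{{\mathbf b}}
\newcommand\Gal{\mathop{\rm Gal}\nolimits}
\newcommand\rk{\mathop{\rm rk}\nolimits}

\begin{document}
\title{Heights in abelian extensions of bounded exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G50; Secondary 11R04, 11R20}
\keywords{Height, Northcott property, abelian extensions, counting}

\begin{abstract}
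Bombieri and Zannier proved that, in the maximal abelian extension of exponent $m$ of a number field, the height tends to infinity with the degree. We show that the height is bounded below by a power of the logarithm of the degree, and we determine the optimal exponent for every ground field and every $m$. Over $\IQ$ it equals $1$. We also find the growth exponent for the number of subfields that have a generator of bounded height.
\end{abstract}

\maketitle

\section{Introduction}
Let $H(\cdot)$ be the absolute multiplicative Weil height on $\overline{\IQ}$, as in \cite[Section 1.5]{BG}, and put $h=\log H$. By Northcott's Theorem \cite{No} a number field has only finitely many elements below any given height. For an infinite extension of $\IQ$ it is natural to ask instead how small the height of an element of large degree can be. If $\IQ(\alpha)/\IQ$ is abelian and $\alpha$ is neither zero nor a root of unity, then Amoroso and Dvornicich \cite{AD} showed that
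\begin{equation*}
h(\alpha)\geq \frac{\log 5}{12}.
\end{equation*}
The numbers $1+\zeta$, with $\zeta$ a root of unity, prevent any such bound from growing with the degree.

The situation changes when the exponent of the Galois group is bounded. For $d\geq 2$ let $\IQ^{(d)}$ be the compositum of all number fields of degree at most $d$, and let $\IQ^{(d)}_{ab}$ be its maximal abelian subfield. Thus $\IQ^{(2)}_{ab}=\IQ^{(2)}$ is generated by all square roots of integers. In 2001 Bombieri and Zannier \cite{BZ} proved that $\IQ^{(d)}_{ab}$ has only finitely many elements below any given height. The reason is that a large ramified prime forces a large height. If this is quantified, for instance by Silverman's inequality \cite{Si}, one finds
\begin{equation}\label{old}
H(\alpha)\geq c\,(\log[\IQ(\alpha):\IQ])^{1/(2m)}
\end{equation}
for $\alpha$ in an abelian extension of exponent $m$, with $c=c(m)>0$. For $\IQ^{(2)}$ the exponent is $1/4$.

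Man, Technau, Widmer and Yatsyna \cite{MTWY} recently asked for the true dependence on the degree in inequalities of this type. They consider the ring generated by the integers of a linearly disjoint family of fields of prime degree at most $d$, and prove
\begin{equation*}
H(\alpha)\geq c\,(\log[\IQ(\alpha):\IQ])^{1/d^3}
\end{equation*}
on this ring. They also show that for prime $d$ the exponent cannot exceed $1.01+1/d$. They note that both exponents can be improved, and leave open the determination of the sharp one, already for $d=2$. Their method uses the integrality of $\alpha$. It does not need the fields to be abelian, but it does not extend to the field of fractions.

In this article we find the sharp exponent on the whole field, in all cases covered by the theorem of Bombieri and Zannier. Over $\IQ$ the result reads as follows.

\begin{theorem}\label{intro1}
Let $d\geq 2$ and $0<\epsilon<1/2$. There is a constant $c=c(d,\epsilon)>0$ such that
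\begin{equation*}
H(\alpha)\geq c\,(\log[\IQ(\alpha):\IQ])^{1-\epsilon}
\end{equation*}
for every $\alpha$ in $\IQ^{(d)}_{ab}$. No such inequality holds with an exponent larger than $1$.
\end{theorem}

For example, let $p_1,\dots,p_r$ be the first $r$ primes. The conjugates of $\sqrt{p_1}+\dots+\sqrt{p_r}$ have mean square $p_1+\dots+p_r$, so this number has height $O(r\sqrt{\log r})$. Inequality (\ref{old}) would allow $\IQ(\sqrt{p_1},\dots,\sqrt{p_r})$ to have a generator of height about $r^{1/4}$. By Theorem \ref{intro1} its smallest generator, integral or not, has height $r^{1+o(1)}$. In particular the exponent asked for in \cite{MTWY}, with ground field $\IQ$ and $d=2$, is $1$.

Over other number fields the exponent depends on the available roots of unity. For instance it is $2/3$ for abelian extensions of exponent $7$ of $\IQ(\sqrt{-7})$.

Our method also counts fields by their smallest generator. For fields of fixed degree a problem of this kind is treated in \cite{APG}. Here the degree is unrestricted.

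\begin{theorem}\label{intro2}
Let $d\geq 2$. As $X$ tends to infinity, the number of fields $\IQ(\alpha)$ with $\alpha\in\IQ^{(d)}_{ab}$ and $H(\alpha)\leq X$ is $\exp(X^{1+o(1)})$.
\end{theorem}

For the number of elements $\alpha$ themselves we obtain the upper bound $\exp\exp(O((\log X)^{31}))$, where the degree bound alone gives $\exp\exp(X^{O(1)})$. We do not determine the true order of that count. Nor do we say anything about the non-abelian fields $\IQ^{(d)}$ with $d\geq 3$, for which even finiteness is open (see \cite{Ka}).

Let us describe the proof. Inertia elements at $r$ ramified primes arrange conjugates of $\alpha$ on the vertices of an $r$-dimensional cube. Inequality (\ref{old}) comes from the product formula for the difference along one edge. We apply the product formula instead to minors of the operator that multiplies functions on the cube by these conjugates, and we do so twice.

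The first application uses the whole cube. It shows that this operator raises degrees by at most $h(\alpha)+1$ on average. Hence, when $h(\alpha)=O(\log r)$, neighbouring conjugates usually have relative distance at most about $r^{-1/2}$ in $\IC$. So the infinite places behave like a further ramified prime, which doubles the exponent $1/4$ for $\IQ^{(2)}$. The second application uses a cube of fixed dimension on which the conjugates are nearly additive. There a minor of almost full size does not vanish, which doubles the exponent again.

Some ingredients come from other subjects. We use Fourier analysis on the cube as in \cite{OD}. Noise sensitivity was introduced by Benjamini, Kalai and Schramm \cite{BKS}, and its use to obtain Fourier concentration in Section \ref{counting} follows Klivans, O'Donnell and Servedio \cite{KOS}. The $\mathfrak{sl}_2$-argument in Lemma \ref{lefschetz} is familiar from Sperner theory, see Proctor \cite{Pr}.

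The article is arranged as follows. Section \ref{cube} contains the first application of the product formula. In Section \ref{main} we state the main theorem over an arbitrary number field, and Section \ref{proof} contains its proof. The counting results are proved in Section \ref{counting}.

\section{Conjugates as functions on a cube}\label{cube}

\subsection{Preliminaries}
We fix a number field $K$ of degree $n$ and an integer $m\geq 2$. A prime ideal $\p$ of $K$ is called \emph{large} if $\log N\p\geq 2mn$. A large prime does not divide $m$. Throughout this section $E/K$ is a finite abelian extension with group $G$, in which every large prime has ramification index at most $m$.

For a place $v$ of $E$ let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\IQ$, and put $n_v=[E_v:\IQ_v]/[E:\IQ]$. Then
\begin{equation*}
h(\beta)=\sum_v n_v\log\max\{1,|\beta|_v\},
\end{equation*}
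and the product formula states that $\sum_v n_v\log|\beta|_v=0$ for $\beta\in E^*$.

Let $\Sigma$ be the set of embeddings of $E$ in $\IC$, with the uniform probability measure. We write $\Prob$ for probability and $\Ex$ for expectation. A sum over the infinite places with weights $n_v$ is an expectation over $\Sigma$. As $h(1/\beta)=h(\beta)$, we have
\begin{equation}\label{logmean}
\Ex\big|\log|\sigma\beta|\big|\leq 2h(\beta)\qquad(\beta\in E^*).
\end{equation}

Since $G$ is abelian, all places $v$ above a prime $\p$ of $K$ have the same inertia group $I_\p$. Let $e_\p$ be its order and let $\varpi_v\in E$ be a uniformizer at $v$. Each $\tau\in I_\p$ preserves $|\cdot|_v$, and
\begin{equation}\label{inertia}
|\tau\beta-\beta|_v\leq|\varpi_v|_v\quad\text{if }|\beta|_v\leq 1.
\end{equation}
Neither $n_v$ nor $|\varpi_v|_v$ depends on the choice of $v$ above $\p$, and
\begin{equation}\label{gain}
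\sum_{v\mid\p}n_v\log|\varpi_v|_v=-\frac{\log N\p}{ne_\p}.
\end{equation}
For large $\p$ the right-hand side is at most $-2$.

\subsection{Minors of multiplication operators}\label{minors}
Let $A$ be a square matrix indexed by a set $S$ with $D$ elements. For subsets $R,C$ of $S$ of equal size we write $A(R,C)$ for the minor with rows $R$ and columns $C$. The empty minor is $1$. Given $\omega:S\to\IR$, the \emph{weight} of this minor is
\begin{equation*}
\omega(R,C)=\sum_{s\in R}\omega(s)-\sum_{s\in C}\omega(s).
\end{equation*}

\begin{lemma}\label{quotient}
Let $A,P,Q$ be matrices indexed by $S$, over a field with an absolute value, such that $AQ=P$. Suppose that $c,\lambda>0$ and
\begin{equation*}
|P_{st}|,\,|Q_{st}|\leq c\,\lambda^{\omega(s)-\omega(t)}\qquad(s,t\in S).
\end{equation*}
Then $|A(R,C)\det Q|\leq D!\,c^D\lambda^{\omega(R,C)}$. The factor $D!$ can be omitted if the absolute value is non-archimedean.
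\end{lemma}
\begin{proof}
Stack the rows $s\notin C$ of the identity matrix and the rows $s\in R$ of $A$. The resulting matrix has determinant $\pm A(R,C)$. Its product with $Q$ consists of the rows $s\notin C$ of $Q$ and the rows $s\in R$ of $P$. Each term in the Leibniz expansion of this product has absolute value at most $c^D\lambda^{\omega(R,C)}$.
\end{proof}

We shall use the lemma in the following situation. Let $\p_1,\dots,\p_r$ be distinct large primes and let $\tau_i\in I_{\p_i}$. Let $Y$ be $\{0,1\}^r$, or $(\IZ/m\IZ)^r$ provided that $\tau_i^m=1$ for all $i$, and put $D=|Y|$. To $\beta\in E$ we attach the function
\begin{equation}\label{deff}
f:Y\to E,\qquad f(y)=\tau_1^{y_1}\cdots\tau_r^{y_r}\beta .
\end{equation}
Put $\|f\|_v=\prod_{y}\max\{1,|f(y)|_v\}$. Conjugates have equal heights, so
\begin{equation}\label{total}
\sum_v n_v\log\|f\|_v=Dh(\beta).
\end{equation}

Let $A$ be the matrix of multiplication by $f$ with respect to some basis of $E^Y$. For a finite place $v$ define $q_v(y)=1$ if $|f(y)|_v\leq 1$ and $q_v(y)=1/f(y)$ otherwise, and put $p_v=fq_v$. Both functions are $v$-integral. The matrices $P,Q$ of multiplication by $p_v,q_v$ satisfy
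\begin{equation}\label{PQ}
AQ=P,\qquad |\det Q|_v=\|f\|_v^{-1}.
\end{equation}
If $v\mid\p_i$ then $\tau_i$ preserves $|\cdot|_v$. Therefore, with $\mathbf e_i$ the $i$-th unit vector,
\begin{equation}\label{equivariant}
g(y+\mathbf e_i)=\tau_i g(y)\qquad(g\in\{p_v,q_v\},\ v\mid\p_i)
\end{equation}
whenever $y$ and $y+\mathbf e_i$ lie in $Y$.

Now let $v$ be the infinite place given by $\sigma$, and suppose that $\sigma$ maps our basis to an orthonormal basis of $\IC^Y$ for the uniform probability measure. By the Cauchy--Binet formula,
\begin{equation*}
\sum_{R,C}|\sigma A(R,C)|^2=\det(1+(\sigma A)^*\sigma A)=\prod_y(1+|\sigma f(y)|^2).
\end{equation*}
Hence
\begin{equation}\label{CB}
|A(R,C)|_v\leq 2^{D/2}\|f\|_v .
\end{equation}

\subsection{The displacement}
Let $F$ be a field of characteristic zero and let $V$ be the space of functions $\{0,1\}^r\to F$. It has two bases indexed by the subsets $I$ of $\{1,\dots,r\}$, namely
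\begin{equation*}
y^I=\prod_{i\in I}y_i\qquad\text{and}\qquad \chi_I=\prod_{i\in I}(2y_i-1).
\end{equation*}
In either basis the elements with $|I|\leq t$ span the space $V_t$ of functions of degree at most $t$. For $F=\IC$ the $\chi_I$ are orthonormal.

\begin{definition}
For $f\in V$ let $\rk_t(f)$ be the rank of the map $V_t\to V/V_t$ given by $u\mapsto fu$. The displacement of $f$ is
\begin{equation*}
\psi(f)=2^{-r}\sum_{t=0}^{r-1}\rk_t(f).
\end{equation*}
\end{definition}

An embedding of $F$ into another field does not change $\psi$. For $a,b\in F$ we have
\begin{equation}\label{rules}
\psi(f+g)\leq\psi(f)+\psi(g),\quad \psi(af+b)\leq\psi(f),\quad \psi(1/f)=\psi(f),
\end{equation}
the last provided that $f$ has no zeros. The first two relations are clear. For the third, note that multiplication by $f$ maps $\{u\in V_t;\,fu\in V_t\}$ isomorphically onto the corresponding space for $1/f$.

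\begin{lemma}\label{top}
Let $A$ and $\tilde A$ be the matrices of multiplication by $f$ in the bases $(y^I)$ and $(\chi_I)$. Put $\omega(I)=|I|$ and $w=2^r\psi(f)$. There are $R,C$ with $\omega(R,C)=w$ and
\begin{equation*}
A(R,C)=2^w\tilde A(R,C)\neq 0.
\end{equation*}
\end{lemma}
\begin{proof}
Put $D=2^r$ and $w_0=\sum_I|I|=\sum_{t=0}^{r-1}(D-\dim V_t)$. We grade $V\oplus V$ and $\bigwedge^D(V\oplus V)$ by giving $(y^I,0)$ and $(0,y^I)$ the degree $|I|$.

Let $\Gamma=\{(u,fu);\,u\in V\}$. The line $\bigwedge^D\Gamma$ is spanned by $z=\bigwedge_I(y^I,fy^I)$. The wedge product of the $(y^I,0)$ with $I\notin C$ and the $(0,y^I)$ with $I\in R$ has degree $w_0+\omega(R,C)$. Its coefficient in $z$ is $A(R,C)$, up to a sign that depends only on $R$ and $C$.

Choose a basis of $\Gamma$ adapted to the subspaces $\Gamma\cap(V_t\oplus V_t)$, which have dimension $\dim V_t-\rk_t(f)$. The top-degree parts of these basis vectors are linearly independent. So the top degree of $z$ is the sum of their degrees, which is
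\begin{equation*}
\sum_{t=0}^{r-1}(D-\dim V_t+\rk_t(f))=w_0+w.
\end{equation*}
Thus some minor of $A$ of weight $w$ is non-zero, and all minors of larger weight vanish. The same argument applies to $\tilde A$ and $\tilde z=\bigwedge_I(\chi_I,f\chi_I)$.

Finally $\chi_I$ equals $2^{|I|}y^I$ plus terms of lower degree. Hence $\tilde z=2^{w_0}z$. Comparing the parts of degree $w_0+w$ gives $2^{w_0+w}\tilde A(R,C)=2^{w_0}A(R,C)$ whenever $\omega(R,C)=w$.
\end{proof}

\begin{proposition}\label{displacement}
The function $f$ of (\ref{deff}) on $\{0,1\}^r$ satisfies $\psi(f)\leq h(\beta)+1$.
\end{proposition}
\begin{proof}
Let $T=A(R,C)\in E^*$ be the minor from Lemma \ref{top}. Put $\omega_i(I)=1$ if $i\in I$ and $\omega_i(I)=0$ otherwise. The numbers $w_i=\omega_i(R,C)$ have sum $w$.

In the basis $(y^I)$, the matrix of multiplication by a function $g$ has entries that are $\IZ$-linear combinations of values of $g$. So Lemma \ref{quotient} and (\ref{PQ}) give $|T|_v\leq\|f\|_v$ at every finite place.

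Suppose that $v\mid\p_i$ and $g\in\{p_v,q_v\}$. Write $g=g_0+y_ig_1$ with $g_0,g_1$ independent of $y_i$. By (\ref{inertia}) and (\ref{equivariant}) all values of $g_1$ have absolute value at most $|\varpi_v|_v$. If $i\in J\setminus I$, the coefficient of $y^J$ in $gy^I$ is a $\IZ$-linear combination of these values. Thus Lemma \ref{quotient} applies with $\omega_i$, $c=1$ and $\lambda=|\varpi_v|_v$. Together with the previous bound this gives
\begin{equation*}
|T|_v\leq|\varpi_v|_v^{\max\{w_i,0\}}\|f\|_v\qquad(v\mid\p_i).
\end{equation*}

At the infinite places we have $|T|_v\leq 2^{w+D/2}\|f\|_v$, by Lemma \ref{top} and by (\ref{CB}) for $\tilde A$. The product formula, (\ref{gain}) and (\ref{total}) now yield
\begin{equation*}
0\leq Dh(\beta)+(w+D/2)\log 2-2w .
\end{equation*}
As $\psi(f)=w/D$ and $\log 2<1$, the proposition follows.
\end{proof}

It is essential that this bound does not depend on $r$.

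\subsection{Stability of the conjugates}
The displacement of a bounded function controls its Fourier coefficients.

\begin{lemma}\label{fourier}
Let $\phi=\sum_J\hat\phi(J)\chi_J$ be a complex function on $\{0,1\}^r$ with $|\phi|\leq 1$. Then
\begin{equation*}
\sum_J|J|^{1/2}|\hat\phi(J)|^2\leq 4\psi(\phi).
\end{equation*}
\end{lemma}
\begin{proof}
In the basis $(\chi_I)$, multiplication by $\phi$ has the matrix $(\hat\phi(I'\triangle I))_{I',I}$, where $\triangle$ is the symmetric difference. Its block with $|I|\leq t<|I'|$ has rank $\rk_t(\phi)$ and operator norm at most $1$. So the squared moduli of the entries of this block have sum at most $\rk_t(\phi)$. Summing over $t$ gives
\begin{equation*}
\psi(\phi)\geq\sum_J|\hat\phi(J)|^2\,\Ex\max\{0,|I\triangle J|-|I|\},
\end{equation*}
where $I$ is a uniformly random subset. Here $\Delta=|I\triangle J|-|I|$ is a sum of $|J|$ independent random signs. We have $\Ex\Delta^2=|J|$ and $\Ex\Delta^4\leq 3|J|^2$, so $\Ex|\Delta|\geq(|J|/3)^{1/2}$ by H\"older's inequality. By symmetry $\Ex\max\{0,\Delta\}\geq|J|^{1/2}/4$.
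\end{proof}

\begin{proposition}\label{stability}
Let $\p_1,\dots,\p_r$ be distinct large primes, let $\tau_i\in I_{\p_i}$, and let $\rho>0$. Let $\mathcal N$ be a random subset of $\{1,\dots,r\}$ with $\Prob(i\in\mathcal N)\leq\rho$ for every $i$. Independently of $\mathcal N$ and of each other, choose $\sigma\in\Sigma$ and signs $\varepsilon_1,\dots,\varepsilon_r$ uniformly at random. Put $\xi=\prod_{i\in\mathcal N}\tau_i^{\varepsilon_i}$. Then for $\beta\in E$ and $0<\lambda\leq 1$ we have
\begin{equation*}
\Prob\big(|\sigma\xi\beta-\sigma\beta|>\lambda|\sigma\beta|\big)\ll(h(\beta)+1)\,\rho^{1/4}\lambda^{-1/2},
\end{equation*}
with an absolute implied constant.
\end{proposition}
\begin{proof}
We may assume that $\beta\neq 0$ and that $B=\lambda^{1/2}\rho^{-1/4}$ is at least $1$. Write $h=h(\beta)$. Let $y$ be uniform in $\{0,1\}^r$ and independent of $\mathcal N$, and let $y'$ arise from $y$ by changing the coordinates in $\mathcal N$.

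Fix $\sigma_0\in\Sigma$ and put $f_0=\sigma_0\circ f$, with $f$ as in (\ref{deff}). Let $g$ be the real or the imaginary part of $f_0$. Proposition \ref{displacement} bounds the displacement of both $f_0$ and $\overline{f_0}$, so $\psi(g)\leq 2(h+1)$ by (\ref{rules}). For $c\in\IR$ and $\eta>0$ consider
\begin{equation*}
\phi=\frac{\eta}{g-c+\eta\sqrt{-1}}.
\end{equation*}
Then $|\phi|\leq 1$, and $\psi(\phi)\leq 2(h+1)$ by (\ref{rules}). The probability that $|J\cap\mathcal N|$ is odd is at most $\min\{1,\rho|J|\}\leq(\rho|J|)^{1/2}$. So Lemma \ref{fourier} gives
\begin{equation*}
\Ex|\phi(y')-\phi(y)|^2=4\sum_J|\hat\phi(J)|^2\,\Prob(|J\cap\mathcal N|\text{ odd})\leq 32(h+1)\rho^{1/2}.
\end{equation*}
Put $\Delta=|g(y')-g(y)|$. On the event
\begin{equation}\label{event}
|g(y)-c|\leq\eta,\qquad \Delta\geq\eta
\end{equation}
we have $|\phi(y')-\phi(y)|\geq \eta\Delta/(2\eta(2\eta+\Delta))\geq 1/6$. Hence (\ref{event}) has probability $\ll(h+1)\rho^{1/2}$.

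Suppose now that $|f_0(y')-f_0(y)|>\lambda|f_0(y)|$, and let $u$ be the integer with $2^u\leq|f_0(y)|<2^{u+1}$. Then (\ref{event}) holds for one of the two choices of $g$, for $\eta=2^{u-1}\lambda$, and for one of the $O(1/\lambda)$ numbers $c\in\eta\IZ$ with $|c|\leq 2^{u+1}$. If moreover $|\log|f_0(y)||\leq B$, there are only $O(B)$ possibilities for $u$. Therefore
\begin{multline*}
\Prob\big(|f_0(y')-f_0(y)|>\lambda|f_0(y)|\big)\\
\ll(h+1)B\rho^{1/2}\lambda^{-1}+\Prob\big(|\log|f_0(y)||>B\big).
\end{multline*}

We average over $\sigma_0$. The first term on the right is $(h+1)/B$, and by (\ref{logmean}) the second has average at most $2h/B$. The embedding $\sigma=\sigma_0\tau_1^{y_1}\cdots\tau_r^{y_r}$ is uniform and independent of $(y,\mathcal N)$. With $\varepsilon_i=1-2y_i$ we have $f_0(y)=\sigma\beta$ and $f_0(y')=\sigma\xi\beta$. This proves the proposition.
\end{proof}

\section{The main result}\label{main}
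Let $K_m$ be the maximal abelian extension of $K$ of exponent dividing $m$. Fix a primitive $m$-th root of unity $\zeta$, and let $U\subseteq(\IZ/m\IZ)^*$ be the image of $\Gal(K(\zeta)/K)$. For $a\in\IZ/m\IZ$ put
\begin{equation*}
\theta(a)=\frac{1}{|U|}\sum_{t\in U}\Big\{\frac{ta}{m}\Big\},
\end{equation*}
where $\{\cdot\}$ is the fractional part. Recall that $n=[K:\IQ]$, and define
\begin{equation}\label{kappa}
\kappa=\kappa(K,m)=\frac12+\frac1n\min_{a\neq 0}\theta(a).
\end{equation}
For $a\neq 0$ we have $\theta(a)\geq 1/m$ and $\theta(a)+\theta(-a)=1$. Hence
\begin{equation}\label{range}
\frac12+\frac1{mn}\leq\kappa\leq\frac12+\frac1{2n}\leq 1.
\end{equation}

\begin{theorem}\label{maintheorem}
Let $K$ be a number field and let $m\geq 2$.

\emph{(i)} For $0<\epsilon<1/2$ there is $c_1=c_1(K,m,\epsilon)>0$ such that
\begin{equation*}
H(\alpha)\geq c_1(\log[K(\alpha):K])^{\kappa-\epsilon}
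\end{equation*}
for every $\alpha\in K_m$.

\emph{(ii)} There is $c_2=c_2(K,m)$ such that for every integer $r\geq 2$ some $\alpha\in K_m$ satisfies
\begin{equation*}
[K(\alpha):K]\geq 2^r\qquad\text{and}\qquad H(\alpha)\leq c_2r^{\kappa}(\log r)^{1/2}.
\end{equation*}
\end{theorem}

The proof shows that (i) remains true when $\log[K(\alpha):K]$ is replaced by the number of primes ramified in $K(\alpha)/K$.

If $\zeta\in K$ then $\kappa=1/2+1/(mn)$. If $K$ has a real place then $-1\in U$, and so $\kappa=1/2+1/(2n)$ for all $m$. For $K=\IQ(\sqrt{-7})$ and $m=7$ we have $U=\{1,2,4\}$, the minimum in (\ref{kappa}) is $1/3$, and $\kappa=2/3$.

Take $m={\rm lcm}(1,\dots,d)$. The Galois group of $\IQ^{(d)}/\IQ$ embeds in a product of copies of the symmetric group $S_d$, so its exponent divides $m$. Conversely, a finite abelian extension of exponent dividing $m$ is a compositum of cyclic extensions of prime power degree at most $d$. Hence $\IQ^{(d)}_{ab}=K_m$ for $K=\IQ$. Since $\kappa(\IQ,m)=1$, Theorem \ref{intro1} follows. The same remark applies over any ground field.

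\section{Proof of the main result}\label{proof}

\subsection{Preliminaries}\label{prelim}
Let $K_0$ be the maximal subextension of $K_m/K$ that is unramified at all large primes. An abelian extension of bounded exponent that is unramified outside a finite set of places is finite \cite[Proposition VIII.1.6]{AEC}, so $K_0/K$ is finite.

Let $\alpha\in K_m$, and let $r(\alpha)$ be the number of large primes ramified in $K(\alpha)/K$. These primes are tamely ramified, so their inertia groups are cyclic of order dividing $m$. The common fixed field of these groups lies in $K_0$. Therefore
\begin{equation}\label{degree}
[K(\alpha):K]\leq[K_0:K]\,m^{r(\alpha)}.
\end{equation}

Put $k=\lceil r(\alpha)/2\rceil$. Among the large ramified primes choose $k$ of greatest norm, say $\p_1,\dots,\p_k$. At most $nx$ primes of $K$ have norm at most $x$, so
\begin{equation}\label{norms}
\log N\p_i\geq\log k-\log(2n).
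\end{equation}

We work in the abelian extension $E=K(\alpha,\zeta)$ of $K$. The inertia group of a large prime in $E/K$ fixes $\zeta$, and it restricts isomorphically onto the inertia group in $K(\alpha)/K$. Thus Section \ref{cube} applies to $E$.

Write $e_i=e_{\p_i}$, and choose a place $v_i$ above $\p_i$. The map $\tau\mapsto\tau\varpi_{v_i}/\varpi_{v_i}$ identifies $I_{\p_i}$ with the group of $e_i$-th roots of unity of the residue field \cite[Chapter IV, \S2]{Se}. Let $\tau_i$ be the generator of $I_{\p_i}$ with
\begin{equation}\label{tame}
\tau_i\varpi_{v_i}/\varpi_{v_i}\equiv\zeta^{m/e_i}\pmod{v_i}.
\end{equation}
Then $\tau_i\alpha\neq\alpha$. For $a\in\IZ/m\IZ$ let
\begin{equation*}
\Pi_{i,a}=\frac1m\sum_{y=0}^{m-1}\zeta^{-ay}\tau_i^y
\end{equation*}
be the projection of $E$ onto the $\zeta^a$-eigenspace of $\tau_i$. All these projections commute.

Now fix a positive integer $j$. Given $(i_1,\dots,i_j)\in\{1,\dots,k\}^j$, we write
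\begin{equation*}
\beta_\va=\Pi_{i_1,a_1}\cdots\Pi_{i_j,a_j}\beta\qquad(\beta\in E,\ \va\in(\IZ/m\IZ)^j).
\end{equation*}
Let $s(\va)$ be the number of non-zero coordinates of $\va$.

Define $\Omega(0)=0$ and $\Omega(a)=1/2+\theta(a)/n$ for $a\neq 0$. The fractional part is subadditive, so
\begin{equation}\label{subadd}
\Omega(a)-\Omega(b)\leq\Omega(a-b).
\end{equation}
Moreover $\Omega(a)\geq\kappa$ for $a\neq 0$. For $W\subseteq\{1,\dots,j\}$ we put $\Omega_W(\va)=\sum_{l\in W}\Omega(a_l)$.

\subsection{Three lemmas}
In the first two lemmas we assume that
\begin{equation*}
h(\alpha)\leq\log k
\end{equation*}
and that $k$ is sufficiently large in terms of $K$, $m$ and $j$. Implied constants in these two lemmas depend only on $K$, $m$ and $j$. We put
\begin{equation*}
\lambda=k^{-1/2}(\log k)^{2j+6},
\end{equation*}
which we may assume is at most $1/2$. We begin by selecting $j$ directions.

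\begin{lemma}\label{select}
There are distinct indices $i_1,\dots,i_j$ with the following two properties.

\emph{(a)} For all $\sigma\in\Sigma$ outside a set of probability at most $1/\log k$, we have
\begin{equation*}
|\sigma\beta_\va|\leq 2^j\lambda^{s(\va)}|\sigma\beta|
\end{equation*}
for all $\va$ and for $\beta\in\{\alpha,1/\alpha\}$.

\emph{(b)} There are $\sigma_0\in\Sigma$ and $b>0$ such that $|\sigma_0\alpha_\va|\leq 2^j\lambda^{s(\va)-1}b$ for all $\va\neq\mathbf 0$, and such that for each $l$ some $\va$ with support $\{l\}$ satisfies $|\sigma_0\alpha_\va|\geq 2^{-j}b$.
\end{lemma}
\begin{proof}
Choose $\sigma,i_1,\dots,i_j$ independently and uniformly. Call this tuple \emph{good} if
\begin{equation}\label{good}
|\sigma\tau_{i_{l'}}^y\gamma-\sigma\gamma|\leq\lambda|\sigma\gamma|,\qquad \gamma=\Big(\prod_{l\in W}\Pi_{i_l,a_l}\Big)\beta,
\end{equation}
for all $\beta\in\{\alpha,1/\alpha\}$, all $W\subseteq\{1,\dots,j\}$, all $(a_l)_{l\in W}$, all $l'\notin W$ and all $0\leq y<m$. These are $O(1)$ conditions, and in each of them $h(\gamma)\ll h(\alpha)+1\ll\log k$.

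To treat one condition, fix the $i_l$ with $l\in W$. Apply Proposition \ref{stability} to $\gamma$, with the inertia elements $\tau_i^y$, with $\mathcal N=\{i_{l'}\}$ and with $\rho=1/k$. The relevant sign is positive with probability $1/2$, and $\rho^{1/4}\lambda^{-1/2}=(\log k)^{-j-3}$. It follows that the tuple fails to be good with probability $O((\log k)^{-j-2})$.

Call $(i_1,\dots,i_j)$ \emph{admissible} if its entries are distinct and $(\sigma,i_1,\dots,i_j)$ is good for all $\sigma$ outside a set of probability at most $1/\log k$. By Markov's inequality, admissibility fails with probability $O((\log k)^{-j-1})$.

For a good tuple, (\ref{good}) implies
\begin{equation}\label{step}
\tfrac12|\sigma\gamma|\leq|\sigma\Pi_{i_{l'},0}\gamma|\leq 2|\sigma\gamma|,\qquad
|\sigma\Pi_{i_{l'},a}\gamma|\leq\lambda|\sigma\gamma|\quad(a\neq 0).
\end{equation}
Applying the projections one at a time, we see that every admissible tuple has property (a).

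Next put $b_i(\sigma)=\max_{a\neq 0}|\sigma\Pi_{i,a}\alpha|$. This is positive because $\tau_i\alpha\neq\alpha$. Applying (\ref{logmean}) to the non-zero numbers $\Pi_{i,a}\alpha$ gives $\Ex|\log b_i(\sigma)|\ll\log k$. So for at least half of the pairs $(\sigma,i)$ the number $b_i(\sigma)$ lies in one of $O(\log k)$ fixed dyadic intervals. Hence there is $b>0$ such that $b\leq b_i(\sigma)<2b$ for a proportion $\gg 1/\log k$ of these pairs. By Jensen's inequality the event
\begin{equation}\label{comparable}
b\leq b_{i_l}(\sigma)<2b\qquad(1\leq l\leq j)
\end{equation}
has probability $\gg(\log k)^{-j}$.

For large $k$ this exceeds the sum of the two failure probabilities above. So some good tuple $(\sigma_0,i_1,\dots,i_j)$ with admissible indices satisfies (\ref{comparable}). To obtain (b), start from $\Pi_{i_l,a_l}\alpha$ with $l$ in the support of $\va$, and apply the remaining projections using (\ref{step}).
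\end{proof}

With these indices let $A$ be the matrix $(\alpha_{\va-\vb})_{\va,\vb}$, indexed by $(\IZ/m\IZ)^j$.

\begin{lemma}\label{second}
If $A(R,C)\neq 0$, then for every $W\subseteq\{1,\dots,j\}$ we have
\begin{equation*}
m^jh(\alpha)\geq\Omega_W(R,C)\log k-O(\log\log k).
\end{equation*}
\end{lemma}
\begin{proof}
We use Subsection \ref{minors} with $Y=(\IZ/m\IZ)^j$, with $f(y)=\tau_{i_1}^{y_1}\cdots\tau_{i_j}^{y_j}\alpha$, and with the basis of characters $y\mapsto\zeta^{\va\cdot y}$. Multiplication by a function $g$ has the matrix $(\hat g(\va-\vb))$, where
\begin{equation*}
\hat g(\va)=m^{-j}\sum_y\zeta^{-\va\cdot y}g(y).
\end{equation*}
For $g=f$ this matrix is $A$. Put $D=m^j$ and $\ell_v=\log(|A(R,C)|_v/\|f\|_v)$. By the product formula and (\ref{total}),
\begin{equation}\label{pf}
\sum_v n_v\ell_v=-m^jh(\alpha).
\end{equation}

By Lemma \ref{quotient} and (\ref{PQ}) we have $\ell_v\leq-jD\log|m|_v$ at every finite place. So the places dividing $m$ contribute at most $O(1)$ to (\ref{pf}), and $\ell_v\leq 0$ at all other finite places.

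Now let $l\in W$ and $i=i_l$. Let $\varphi\in G$, say $\varphi\zeta=\zeta^t$, and put $v=\varphi v_i$. Applying $\varphi$ to (\ref{tame}) shows that an element $\gamma\in E^*$ of order $\nu$ at $v$ satisfies $\tau_i\gamma/\gamma\equiv\zeta^{t\nu m/e_i}$ modulo $v$.

For $g\in\{p_v,q_v\}$ the number $\hat g(\va)$ is $v$-integral, and by (\ref{equivariant}) it lies in the $\zeta^{a_l}$-eigenspace of $\tau_i$. The $m$-th roots of unity are distinct modulo $v$. So if $\hat g(\va)\neq 0$, its order $\nu\geq 0$ satisfies $\nu/e_i\equiv t^{-1}a_l/m$ modulo $1$, and hence $\nu/e_i\geq\{t^{-1}a_l/m\}$. By subadditivity of the fractional part, Lemma \ref{quotient} applies with $c=1$, with $|\varpi_v|_v^{e_i}$ in the role of $\lambda$, and with the weight function $\va\mapsto\{t^{-1}a_l/m\}$.

We average the resulting inequality over $\varphi\in G$. Then $v$ is uniformly distributed among the places above $\p_i$, and $t$ is uniformly distributed in $U$. Writing $\theta_l(\va)=\theta(a_l)$ and using (\ref{gain}), we get
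\begin{equation*}
\sum_{v\mid\p_i}n_v\ell_v\leq-\theta_l(R,C)\frac{\log N\p_i}{n}.
\end{equation*}
The left-hand side is also at most $0$. So whatever the sign of $\theta_l(R,C)$, inequality (\ref{norms}) yields
\begin{equation}\label{finite}
\sum_{v\mid\p_i}n_v\ell_v\leq-\theta_l(R,C)\frac{\log k}{n}+O(1).
\end{equation}

Finally let $v$ be the infinite place given by $\sigma$. We always have $\ell_v\leq O(1)$, by (\ref{CB}). Suppose that $\sigma$ satisfies the inequalities of Lemma \ref{select}(a). If $|\sigma\alpha|\leq 1$, let $P$ and $Q$ be the matrices of multiplication by $f$ and by $1$. Otherwise let them be those of multiplication by $1$ and by $1/f$. In both cases $AQ=P$ and $|\det Q|_v\geq\|f\|_v^{-1}$. Let $s_W(\va)$ be the number of $l\in W$ with $a_l\neq 0$. The entries of $P$ and $Q$ at $(\va,\vb)$ have absolute value at most
\begin{equation*}
2^j\lambda^{s(\va-\vb)}\leq 2^j\lambda^{s_W(\va)-s_W(\vb)}.
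\end{equation*}
So Lemma \ref{quotient} gives $\ell_v\leq s_W(R,C)\log\lambda+O(1)$. The remaining embeddings have probability at most $1/\log k$, while $s_W(R,C)\log\lambda=O(\log k)$. Therefore
\begin{equation}\label{infinite}
\sum_{v\mid\infty}n_v\ell_v\leq-\tfrac12s_W(R,C)\log k+O(\log\log k).
\end{equation}

The primes $\p_{i_l}$ are distinct, and $\Omega_W=s_W/2+\sum_{l\in W}\theta_l/n$. Inserting (\ref{finite}) and (\ref{infinite}) in (\ref{pf}) proves the lemma.
\end{proof}

It remains to find a non-zero minor of large weight. We do this for the matrices that arise as limits from Lemma \ref{select}(b).

\begin{lemma}\label{lefschetz}
Let $u:(\IZ/m\IZ)^j\to\IC$ vanish at every $\va$ with $s(\va)\neq 1$. Suppose that for each $l$ it is non-zero at some vector with support $\{l\}$. Put $B=(u(\va-\vb))_{\va,\vb}$. Then there are $W,R,C$ with $B(R,C)\neq 0$ and
\begin{equation*}
\Omega_W(R,C)\geq\kappa\,m^j(1-c_3j^{-1/2}),
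\end{equation*}
where $c_3$ depends only on $m$.
\end{lemma}
\begin{proof}
Let $\mu_l$ be the maximum of $\Omega(a)$ over all $a$ with $u(a\mathbf e_l)\neq 0$. There are fewer than $m$ possible values. So there is a set $W$ with $|W|\geq j/m$ on which $\mu_l$ has a constant value $\mu\geq\kappa$.

If the entry of $B$ at $(\va,\vb)$ is non-zero, then $\va$ and $\vb$ differ in exactly one coordinate, and (\ref{subadd}) gives
\begin{equation}\label{jump}
\Omega_W(\va)-\Omega_W(\vb)\leq\mu.
\end{equation}
Let $N$ be obtained from $B$ by keeping the entries with equality in (\ref{jump}) and replacing all others by zero. Choose a non-zero minor $N(R,C)$ of size $\rk N$. It has weight $\Omega_W(R,C)=\mu\rk N$. By (\ref{jump}), each non-zero term in the Leibniz expansion of $B(R,C)$ then involves only entries that were kept. Thus $B(R,C)=N(R,C)\neq 0$, and it suffices to show that $\dim\ker N\leq c_3j^{-1/2}m^j$.

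The matrix $N$ acts on $(\IC^m)^{\otimes j}$ as $\sum_{l\in W}N_l$, where $N_l$ acts only on the $l$-th factor. Each $N_l$ is nilpotent, because it strictly increases $\Omega$. It is non-zero, because it keeps the entry at $(a,0)$ for an $a$ at which $\mu_l$ is attained.

By the Jordan normal form, $N_l$ is the raising operator of a non-trivial representation of $\mathfrak{sl}_2(\IC)$ on $\IC^m$. Give the factors with $l\notin W$ the trivial representation. Then $N$ is the raising operator of the tensor product. The dimension of its kernel is the number of irreducible summands, which is the sum of the multiplicities of the weights $0$ and $1$. Hence
\begin{equation*}
m^{-j}\dim\ker N=\Prob\Big(\sum_{l\in W}X_l\in\{0,1\}\Big),
\end{equation*}
where the $X_l$ are independent and $X_l$ is uniform among the $m$ weights of the $l$-th factor, counted with multiplicity.

Two of these $m$ weights differ by $2$. So the characteristic function of $X_l$ at $x$ has modulus at most $1-\frac2m(1-|\cos x|)$. By Fourier inversion the probability above is at most
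\begin{equation*}
\frac1\pi\int_0^{2\pi}\exp\Big(-\frac{2j}{m^2}(1-|\cos x|)\Big)dx\leq c_3j^{-1/2}.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{maintheorem}}\label{conclusion}
We first prove (i). By (\ref{degree}), and since $H\geq 1$, it is enough to show that for each $0<\epsilon<1/2$ we have $h(\alpha)>(\kappa-\epsilon)\log k$ once $k=\lceil r(\alpha)/2\rceil$ is large enough. Suppose instead that there is a sequence of numbers $\alpha\in K_m$ with $k\to\infty$ and
\begin{equation}\label{contra}
h(\alpha)\leq(\kappa-\epsilon)\log k.
\end{equation}
By (\ref{range}) these numbers satisfy $h(\alpha)\leq\log k$.

Fix $j$ with $c_3j^{-1/2}\leq\epsilon/2$. For each sufficiently late term of the sequence apply Lemma \ref{select}, and form the complex matrix
\begin{equation*}
B_\alpha=b^{-1}\big(\sigma_0A-\sigma_0\alpha_{\mathbf 0}\cdot 1\big).
\end{equation*}
These matrices have the fixed size $m^j$, and by Lemma \ref{select}(b) they are bounded. Since $\lambda\to 0$, the same lemma shows that a subsequence converges to a matrix $B$ satisfying the hypotheses of Lemma \ref{lefschetz}. Let $W,R,C$ be as in that lemma.

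Far out in the subsequence we have $B_\alpha(R,C)\neq 0$. By multilinearity this minor is a linear combination of the numbers $\sigma_0A(R\setminus S,C\setminus S)$ with $S\subseteq R\cap C$. So one of these minors of $A$ is non-zero. All of them have the weight $\Omega_W(R,C)$, which is at least $(\kappa-\epsilon/2)m^j$. Lemma \ref{second} now gives
\begin{equation*}
h(\alpha)\geq(\kappa-\epsilon/2)\log k-O(\log\log k).
\end{equation*}
This contradicts (\ref{contra}) and proves (i).

For (ii) we add up analogues of Gaussian periods, built from radicals whose factorization imitates Stickelberger's factorization of Gauss sums. From now on implied constants depend only on $K$ and $m$, unless an index indicates otherwise.

Put $K'=K(\zeta)$, and for $t\in U$ let $\varphi_t\in\Gal(K'/K)$ send $\zeta$ to $\zeta^t$. The principal prime ideals of $K'$ of degree one and norm at most $x$ number $\gg x/\log x$ for large $x$ (see \cite[Chapter XV]{La}). So there are distinct large primes $\mathfrak q_1,\mathfrak q_2,\dots$ of $K$, split completely in $K'$, with $N\mathfrak q_i\ll i\log(2i)$, each lying below a principal prime ideal $(\pi_i)$ of $K'$. By Dirichlet's unit theorem we can choose $\pi_i$ so that all its conjugates over $\IQ$ are $\ll N\mathfrak q_i^{1/(n|U|)}$.

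For $u\in U$ choose $\varrho_{i,u}$ with $\varrho_{i,u}^m=\varphi_u^{-1}\pi_i$. Let $a\neq 0$ attain the minimum in (\ref{kappa}). For $b,z\in\IZ/m\IZ$ define the algebraic integers
\begin{equation*}
g_{i,b}=\prod_{u\in U}\varrho_{i,u}^{\,m\{ub/m\}},\qquad \eta_{i,z}=\sum_{b\in aU}\zeta^{zb}g_{i,b}.
\end{equation*}
For $b\in aU$ all conjugates of $g_{i,b}$ are $\ll N\mathfrak q_i^{\theta(a)/n}$.

Let $\varphi\in\Gal(\overline{\IQ}/K)$ with $\varphi\zeta=\zeta^t$. For fixed $i$ there are residues $d_u$ with $\varphi\varrho_{i,u}=\zeta^{d_u}\varrho_{i,u/t}$. With $c=\sum_uud_u$ we find
\begin{equation*}
\varphi g_{i,b}=\zeta^{bc}g_{i,tb},\qquad \varphi\eta_{i,z}=\eta_{i,z+c/t}.
\end{equation*}
So every automorphism acts on the $\eta_{i,z}$ by a translation of $z$. Hence these numbers generate an abelian extension of $K$ of exponent dividing $m$. It is unramified at the primes not dividing $m\mathfrak q_i$. For $S\subseteq\{1,\dots,r\}$ we put
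\begin{equation*}
\alpha_S=\sum_{i\in S}\eta_{i,0}\in K_m .
\end{equation*}

The prime $(\pi_i)$ is totally ramified in the extension $K'(\varrho_{i,1})/K'$ of degree $m$, and it is unramified in the extensions generated by all the other radicals. So an inertia group above $(\pi_i)$ contains an element $\iota_i$ that multiplies $\varrho_{i,1}$ by $\zeta$ and fixes $K'$ and the other radicals. It multiplies $g_{i,b}$ by $\zeta^b$.

Thus the $g_{i,b}$ with $i\in S$ and $b\in aU$ are eigenvectors for pairwise distinct non-trivial characters of the group generated by the $\iota_i$. In particular they are linearly independent over $K'$. It follows that $\alpha_S$ has at least $2^{|S|}$ conjugates over $K$, and that the large primes ramified in $K(\alpha_S)/K$ are exactly the $\mathfrak q_i$ with $i\in S$.

Finally we average over the embeddings $\sigma$ of a Galois number field containing all these numbers. The inequality of the arithmetic and geometric means and the orthogonality of characters give
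\begin{equation}\label{example}
\begin{split}
H(\alpha_S)^2\leq 1+\Ex|\sigma\alpha_S|^2&=1+\sum_{i\in S}\sum_{b\in aU}\Ex|\sigma g_{i,b}|^2\\
&\ll r(r\log r)^{2\theta(a)/n}\ll r^{2\kappa}\log r .
\end{split}
\end{equation}
Taking $S=\{1,\dots,r\}$ proves (ii). \qed

\section{Counting fields and elements}\label{counting}
For a finite extension $L/K$ let $\delta(L/K)$ be the least height of a generator of $L$ over $K$. For $K=\IQ$ this invariant goes back to Roy and Thunder \cite{RT}. Put
\begin{align*}
N_\delta(X)&=|\{L\subseteq K_m;\ L/K\text{ finite},\ \delta(L/K)\leq X\}|,\\
Z(X)&=|\{\alpha\in K_m;\ H(\alpha)\leq X\}|.
\end{align*}
The next theorem contains Theorem \ref{intro2}.

\begin{theorem}\label{countfields}
For every $\epsilon>0$ and all sufficiently large $X$ we have
\begin{equation*}
X^{1/\kappa}/\log X\ll\log N_\delta(X)\ll_\epsilon X^{1/\kappa+\epsilon}.
\end{equation*}
\end{theorem}

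Of course $Z(X)\geq N_\delta(X)$. In the other direction we prove the following bound, in which we have not optimized the exponent.

\begin{theorem}\label{countelements}
For all sufficiently large $X$ we have
\begin{equation*}
\log\log Z(X)\ll(\log X)^{31}.
\end{equation*}
\end{theorem}

Write $\LX=\log X$, and assume $\LX\geq 1$. We first recall the argument of Bombieri and Zannier, in the form we need. Suppose that a large prime $\p$ ramifies in $K(\alpha)\subseteq K_m$, and let $\tau\neq 1$ lie in its inertia group. By (\ref{inertia}), applied to $\alpha$ or to $1/\alpha$, we have $|\tau\alpha-\alpha|_v\leq|\varpi_v|_v\max\{1,|\alpha|_v\}^2$ for $v\mid\p$. The product formula for $\tau\alpha-\alpha$ and (\ref{gain}) give
\begin{equation*}
\log N\p\leq mn(2h(\alpha)+\log 2).
\end{equation*}
So the elements of $K_m$ of height at most $X$ generate a finite extension $E/K$, and the number $r$ of large primes ramified in $E$ satisfies $\log(r+1)\ll\LX$.

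Let $\tau_1,\dots,\tau_r$ generate the inertia groups of these primes in $G=\Gal(E/K)$. For a character $\chi$ of $G$ let $\nu(\chi)$ be the number of $i$ with $\chi(\tau_i)\neq 1$. At most $[K_0:K]$ characters are trivial on all the $\tau_i$. Hence for an integer $s\geq 1$ we have
\begin{equation}\label{few}
|\{\chi;\ \nu(\chi)\leq s\}|\leq[K_0:K](mr+1)^s\leq\exp(O(s\LX)).
\end{equation}

The group $G$ acts freely on $\Sigma$ by composition, with $n$ orbits. So $L^2(\Sigma)$ is the orthogonal sum of $n$-dimensional eigenspaces, one for each $\chi$. Write $\phi_\chi$ for the components of a function $\phi$, and put $\phi^{>s}=\sum_{\nu(\chi)>s}\phi_\chi$.

\begin{lemma}\label{concentration}
Let $\Gamma\subseteq E^*$ consist of at most $m$ elements, each with $h(\gamma)\leq 3\LX$. Let $\phi:\Sigma\to\IC$ satisfy $|\phi|\leq 1$. Suppose that for $0<\lambda\leq 1/2$ we have $|\phi(\sigma')-\phi(\sigma)|\leq 2\lambda$ whenever $|\sigma'\gamma-\sigma\gamma|\leq\lambda|\sigma\gamma|$ for all $\gamma\in\Gamma$. Then for $s\geq 2^{10}$,
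\begin{equation*}
\|\phi^{>s}\|_2^2\ll\LX s^{-1/5}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $\mathcal N$ contain each $i$ independently with probability $\rho=1/s$, and take $\lambda=s^{-1/10}$. Proposition \ref{stability} gives
\begin{equation*}
\Ex|\phi(\sigma\xi)-\phi(\sigma)|^2\ll\lambda^2+\LX\rho^{1/4}\lambda^{-1/2}\ll\LX s^{-1/5}.
\end{equation*}
The left-hand side equals $2\sum_\chi\|\phi_\chi\|_2^2(1-\Ex\chi(\xi))$. With $c=1-\cos(2\pi/m)$ we have
\begin{equation*}
0\leq\Ex\chi(\xi)=\prod_{i=1}^r\Big(1-\frac{1-\Re\chi(\tau_i)}{s}\Big)\leq(1-c/s)^{\nu(\chi)}.
\end{equation*}
This is always at most $1$, and it is at most $\exp(-c)$ when $\nu(\chi)>s$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{countfields}]
The fields $K(\alpha_S)$ of Subsection \ref{conclusion} are distinct, because they have different sets of ramified primes. By (\ref{example}) there is an integer $r'\gg X^{1/\kappa}/\log X$ such that $H(\alpha_S)\leq X$ for all $S\subseteq\{1,\dots,r'\}$. Thus $N_\delta(X)\geq 2^{r'}$, which is the lower bound.

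For the upper bound let $L=K(\alpha)\subseteq K_m$ with $H(\alpha)\leq X$. Let $\hat G_L$ be the group of characters of $G$ that factor through $\Gal(L/K)$. Put $s=\lceil c_4\LX^5\rceil$, with a sufficiently large constant $c_4=c_4(K,m)$. We claim that $\hat G_L$ is generated by its elements with $\nu(\chi)\leq s$.

If not, some $\tau\in G$ with $\tau\alpha\neq\alpha$ lies in the kernel of all these characters. Put $\gamma=\tau\alpha-\alpha$, so that $h(\gamma)\leq 3\LX$, and define
\begin{equation*}
\phi(\sigma)=\sigma\gamma\cdot\Big(\sum_{i=0}^{m-1}|\sigma\tau^i\gamma|^2\Big)^{-1/2}.
\end{equation*}
The second factor is invariant under $\sigma\mapsto\sigma\tau$. Hence $\|\phi\|_2^2=1/m$ and $\sum_{i=0}^{m-1}\phi(\sigma\tau^i)=0$. Moreover $\phi(\sigma)$ depends only on the restriction of $\sigma$ to $L$. So $\phi_\chi=0$ unless $\chi\in\hat G_L$ and $\chi(\tau)\neq 1$, and therefore $\phi=\phi^{>s}$.

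Non-zero vectors $x,x'\in\IC^m$ satisfy $\big|x'/|x'|-x/|x|\big|\leq 2|x'-x|/|x|$. So Lemma \ref{concentration} applies with $\Gamma=\{\tau^i\gamma\}$ and gives $1/m\ll c_4^{-1/5}$. This is false for large $c_4$, and the claim follows.

A minimal generating set of $\hat G_L$ has at most $\log_2[L:K]$ elements, and this is $\ll_\epsilon X^{1/\kappa+\epsilon/2}$ by Theorem \ref{maintheorem}. Since $\hat G_L$ determines $L$, the claim and (\ref{few}) yield $\log N_\delta(X)\ll_\epsilon X^{1/\kappa+\epsilon/2}\LX^6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{countelements}]
Put $T=\lceil 18\LX\rceil$. We first divide the numbers $\gamma\in E^*$ with $h(\gamma)\leq 3\LX$ into at most $M$ classes, where $\log\log M\ll\LX^{31}$, in such a way that
\begin{equation}\label{class}
\Prob\big(|\sigma\gamma'-\sigma\gamma|>\tfrac12|\sigma\gamma|\big)\leq\frac1{2T}
\end{equation}
whenever $\gamma$ and $\gamma'$ lie in the same class.

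Put $B=48\LX T$ and $\eta=(512B^2T)^{-1/2}$, so that $\eta^2\gg\LX^{-5}$. Attach to $\gamma$ the functions
\begin{equation*}
\phi_1(\sigma)=\frac{\sigma\gamma}{|\sigma\gamma|},\qquad
\phi_2(\sigma)=\max\Big\{-1,\min\Big\{1,\frac{\log|\sigma\gamma|}{B}\Big\}\Big\}.
\end{equation*}
Both satisfy the hypotheses of Lemma \ref{concentration} with $\Gamma=\{\gamma\}$. So there is an integer $s\ll\LX^{30}$, independent of $\gamma$, with $\|\phi_i^{>s}\|_2\leq\eta/4$ for $i=1,2$.

By (\ref{few}) the functions $\phi_i-\phi_i^{>s}$ lie in the unit ball of a fixed space of dimension $\exp(O(\LX^{31}))$. Divide this ball into $\exp\exp(O(\LX^{31}))$ sets of diameter at most $\eta/2$. We classify $\gamma$ by the pair of sets that contain these two functions.

Let $\gamma'$ be in the class of $\gamma$, with functions $\phi_1',\phi_2'$. Then $\|\phi_i-\phi_i'\|_2\leq\eta$. So each of the two events $|\phi_i-\phi_i'|>1/(8B)$ has probability at most $1/(8T)$. By (\ref{logmean}) the same holds for each of the events $|\log|\sigma\gamma||>B$ and $|\log|\sigma\gamma'||>B$. Outside these four events,
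\begin{equation*}
|\sigma\gamma'/\sigma\gamma-1|\leq\exp(1/8)-1+1/8<1/2.
\end{equation*}
This proves (\ref{class}).

Now order the set $\mathcal A_0$ of all $\alpha\in K_m$ with $H(\alpha)\leq X$ in some fixed way. Differences of its elements have logarithmic height at most $3\LX$. Given $\alpha\in\mathcal A_0$, we define sets $\mathcal A_0\supset\mathcal A_1\supset\cdots$ containing $\alpha$ as follows. Let $\beta_t$ be the first element of $\mathcal A_t$. If $\beta_t=\alpha$ we stop. Otherwise $\mathcal A_{t+1}$ consists of those $\alpha'\in\mathcal A_t\setminus\{\beta_t\}$ for which $\alpha'-\beta_t$ is in the class of $\alpha-\beta_t$. By (\ref{class}) we then have
\begin{equation*}
|\sigma(\alpha-\beta_{t+1})|\leq\tfrac12|\sigma(\alpha-\beta_t)|
\end{equation*}
outside a set of probability at most $1/(2T)$.

Suppose that $\beta_t\neq\alpha$ for all $t\leq T$. Then $\gamma=(\alpha-\beta_0)/(\alpha-\beta_T)$ satisfies $|\sigma\gamma|\geq 2^T$ for at least half of the embeddings. This gives $6\LX\geq h(\gamma)\geq\frac12T\log 2$, contrary to the choice of $T$.

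So the process stops at some $t\leq T$. The number $\alpha=\beta_t$ is determined by the sequence of the classes of $\alpha-\beta_0,\dots,\alpha-\beta_{t-1}$. Hence $Z(X)\leq(M+1)^T$, and the theorem follows.
\end{proof}

\end{document}
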